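\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sP}{\mathsf P}
\newcommand{\sC}{\mathsf C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}[1]{\|#1\|_\diamond}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\newcommand{\bb}[1]{\langle\!\langle#1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
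\numberwithin{equation}{section}

\title{Query Complexity of Quantum Channel Estimation: a Midpoint Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that one diamond-norm formula gives the number of queries needed to
estimate a parameter of a quantum channel, for every model and every
tolerance. For channels of Kraus rank \(r\) between dimensions \(d_A\) and
\(d_B\), the formula is accurate within a factor \(O(rd_Ad_B)\), which cannot
be improved in general. For convex models it is accurate within a universal
constant. The upper bounds use only parallel queries, and the lower bound
allows indefinite causal order. As an application, \(O(m\,rd_Ad_B)\) queries
produce a classical description that no \(m\)-query algorithm can tell from
the unknown channel, whereas tomography in diamond norm gives a bound
quadratic in \(m\).
\end{abstract}
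\maketitle

\section{Main results}

The basic task of quantum metrology is to estimate a parameter of an unknown
channel. Near a fixed point of a smooth family, as the number of queries
grows, the Fisher information describes what is
possible~\cite{FI,ZJ,KGAD,WLP}. Meyer et al.~\cite{Meyer} introduced the
finite-sample question: how many queries give a prescribed tolerance,
uniformly over the family? Huang, Meyer, Nuradha, and Wilde~\cite{HMNW} proved
lower bounds for this query complexity. To our knowledge, no matching upper
bound has been available for general families.

Full tomography is better understood. Learning a channel of Kraus rank \(r\)
between dimensions \(d_A\) and \(d_B\) to diamond distance \(\delta\) takes
\(O(rd_Ad_B/\delta^2)\) queries~\cite{MB,CYZ}. This is optimal except near the
boundary \(rd_B=d_A\), which is studied in~\cite{CGOYZ,CO}; see
also~\cite{CZY}. Unitary channels need only \(O(d_A^2/\delta)\)
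queries~\cite{HKOT}, even in parallel~\cite{HLY}. These results do not answer
the estimation question, because two channels at diamond distance \(\delta\)
may take anywhere from \(1/\delta\) to \(1/\delta^2\) queries to distinguish.

We resolve the estimation question by working with a distance that tells these
cases apart. It comes from a theorem of Avital, Kontorovich, Vershynin, and
Zou~\cite{AKVZ}. They attach to two probability measures \(P,Q\) the midpoint
score \(U=\dd(P-Q)/\dd(P+Q)\), viewed as a random variable under \((P+Q)/2\).
They show that the quantities \(\E\sqrt{1+U^2/t^2}\) determine the total
variation between product measures up to constants. Our starting point is that
this expectation is a norm:
\[
\E\sqrt{1+\frac{U^2}{t^2}}
=\Bigl\|\frac{P+Q}{2}+\frac it\,\frac{P-Q}{2}\Bigr\|_1 .
\]
The right side makes sense without a score, and hence without commutativity.

All Hilbert spaces below are finite-dimensional. For a linear map \(\Phi\)
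from operators on \(A\) to operators on \(B\), the diamond norm is
\(\dn\Phi:=\max\{\|(\Phi\otimes\id_A)(X)\|_1:\|X\|_1\le1\}\); here \(X\) need
not be Hermitian. Given channels \(\cN,\cM\) from \(A\) to \(B\), put
\[
\cL:=\frac{\cN+\cM}{2},\qquad \Delta:=\frac{\cN-\cM}{2},
\]
and define the \emph{midpoint proxy}
\begin{equation}\label{eq:eta}
\eta(\cN,\cM):=\dn{\cL+i\Delta}-1=\frac{\dn{\cN+i\cM}}{\sqrt2}-1 .
\end{equation}
The two expressions agree, and \(\eta\) is symmetric, because replacing
\(\Phi\) by \(X\mapsto\Phi(X^\dagger)^\dagger\) preserves the norm and changes
\(i\) to \(-i\). We have \(0\le\eta\le\sqrt2-1\).

A \emph{parallel} strategy applies all its queries to one entangled probe and
then measures. A \emph{sequential} strategy may perform any quantum operation
between queries. A \emph{general} \(n\)-query strategy is a measure \(W\) with
positive semidefinite values such that \(\tr[W(\cdot)J(\cN)^{\otimes n}]\) is a
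probability measure for every channel \(\cN\), where \(J\) is the Choi matrix.
Each class contains the previous one, and the last contains all strategies
with indefinite causal order~\cite{BMQ}.

A \emph{model} is any set \(\sF\) of pairs \((\cN,\theta)\), where \(\cN\) is a
channel from \(A\) to \(B\) and \(\theta\in\mathbb R\). This covers
one-parameter families, families with nuisance parameters, and functionals on a
class of channels. Let \(n_\delta^{\rm par},n_\delta^{\rm seq},
n_\delta^{\rm gen}\) be the least numbers of queries with which a strategy of
each class outputs \(\widehat\theta\) satisfying
\[
\mathbb P\{|\widehat\theta-\theta|\le\delta\}\ge\tfrac23
\qquad\text{for every }(\cN,\theta)\in\sF .
\]
Let \(\sP_\delta\) be the set of ordered pairs \((\cN,\cM)\) such that
\((\cN,\theta),(\cM,\theta')\in\sF\) for some \(\theta-\theta'>2\delta\). We
assume that \(\sP_\delta\) is nonempty, since otherwise no query is needed, and
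set
\[
\eta_\delta:=\inf\{\eta(\cN,\cM):(\cN,\cM)\in\sP_\delta\}.
\]

\begin{theorem}\label{thm:estimation}
For every \(\delta>0\) and every model whose channels have Kraus rank at most
\(r\),\footnote{The symbols \(\lesssim,\gtrsim,\asymp\) hide only absolute
constants, and \(1/0=\infty\).}
\begin{equation}\label{eq:main}
\frac1{\eta_\delta}\lesssim n_\delta^{\rm gen}\le n_\delta^{\rm seq}
\le n_\delta^{\rm par}\lesssim\frac{rd_Ad_B}{\eta_\delta}.
\end{equation}
\end{theorem}

One may always take \(r=d_Ad_B\). So in each fixed dimension the query
complexity is determined up to a constant, uniformly over all models and
tolerances. The factor \(rd_Ad_B\) is needed for some models
(Remark~\ref{rem:optimal}).

The upper bound rests on a single measurement, which does not depend on the
model and learns the whole channel in the midpoint proxy.

\begin{theorem}\label{thm:tomography}
Let \(\sC\) be a nonempty set of channels of Kraus rank at most \(r\), let
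\(n\ge1\), and let \(0<\varepsilon\le1/3\). There is a parallel \(n\)-query
strategy that, for every \(\cN\in\sC\), outputs \(\widehat\cN\in\sC\) such that
\[
\eta(\cN,\widehat\cN)\lesssim
\frac{d_A\bigl(rd_B+\log(1/\varepsilon)\bigr)}{n}
\]
with probability at least \(1-\varepsilon\).
\end{theorem}

Since \(\eta\) is defined by a norm, it has a dual description. Under
convexity, this removes the dimensions from \eqref{eq:main}.

\begin{theorem}\label{thm:convex}
If \(\sP_\delta\) is convex, in particular if \(\sF\) is convex, then
\[
n_\delta^{\rm gen}\asymp n_\delta^{\rm seq}\asymp n_\delta^{\rm par}
\asymp\frac1{\eta_\delta}.
\]
\end{theorem}

\section{The proofs}

We begin with the dual description. For \(|w|\le1\), let \(\cD_w\) be the qubit
channel that multiplies the \((0,1)\) entry of a matrix by \(w\), multiplies
the \((1,0)\) entry by \(\bar w\), and fixes the diagonal.

\begin{lemma}\label{lem:qubit}
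Let \(\varphi\) be a complex linear functional with
\(|\varphi(\Phi)|\le\dn\Phi\) for all \(\Phi\). There is a circuit that uses
one query and turns every channel \(\cN\) into \(\cD_{\varphi(\cN)}\).
Moreover, for \(-1\le s\le1\),
\begin{equation}\label{eq:qubit}
\eta(\cN,\cM)\ge\eta\bigl(\cD_{\varphi(\cN)},\cD_{\varphi(\cM)}\bigr)
\ge-s\Im\varphi(\Delta)-s^2\bigl(1-\Re\varphi(\cL)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Consider the functionals
\(\Phi\mapsto\tr[U(\Phi\otimes\id)(|\psi\rangle\langle\chi|)]\), with \(U\)
unitary and \(\psi,\chi\) unit vectors. They form a compact set that is closed
under phases, and their maximal modulus at \(\Phi\) is \(\dn\Phi\). Hence their
convex hull is the dual unit ball.

For one such functional, use the input qubit as a control. Prepare \(\psi\) if
it is \(0\) and \(\chi\) if it is \(1\), make the query, apply \(U\) if the
control is \(0\), and discard everything but the control. This implements
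\(\cD_{\varphi(\cN)}\). For a convex combination, choose the circuit at random.
Tensoring with an identity and composing with channels do not increase the
diamond norm, which gives the first inequality in \eqref{eq:qubit}.

Put \(a=\varphi(\cL)\) and \(b=\varphi(\Delta)\). The circuit sends
\(\cL+i\Delta\) to the map \(\Psi\) that fixes the diagonal and multiplies the
off-diagonal entries by \(a+ib\) and \(\bar a+i\bar b\). With
\(c=\sqrt{1-s^2}\), let
\[
X=\frac12\begin{pmatrix}c&1+s\\1-s&c\end{pmatrix},\qquad
O=\begin{pmatrix}c&-s\\s&c\end{pmatrix}.
\]
Then \(O\) is unitary, and \(X\) has rank one and Frobenius norm one. Therefore
\[
\dn\Psi\ge\Re\tr[O\Psi(X)]=1-s^2+s^2\Re a-s\Im b. \qedhere
\]
\end{proof}

Next we show that channels with a small proxy are hard to distinguish. As
in~\cite{AKVZ}, we expand the product around the midpoint and keep its odd
part. The Schwarz lemma takes the place of the moment inequalities used there.

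\begin{lemma}\label{lem:advantage}
For every general \(m\)-query strategy, the probabilities of any event under
\(\cN\) and under \(\cM\) differ by at most \(6\sqrt{m\,\eta(\cN,\cM)}\).
\end{lemma}

\begin{proof}
Write \(\eta=\eta(\cN,\cM)\) and \(\gamma(y):=\dn{\cL+iy\Delta}-1\), an even
function of \(y\in\mathbb R\).

\emph{The imaginary axis.} Let \(y\ge1\). Choose \(\varphi\) in the dual unit
ball with \(\varphi(\cL+iy\Delta)=1+\gamma(y)\). Then \eqref{eq:qubit} with
\(s=1/y\) gives
\begin{equation}\label{eq:scaling}
\gamma(y)\le y^2\eta .
\end{equation}

\emph{The real axis.} For real \(x\), the map \(\cL+x\Delta\) preserves
Hermiticity, so its norm is attained at a state
\(\psi\)~\cite[Theorem~3.51]{Watrous}. Put \(\sigma=(\cL\otimes\id)(\psi)\) and
\(\tau=(x\Delta\otimes\id)(\psi)\). Let \(\Pi\) project onto the negative part
of \(\sigma+\tau\), and let \(v=-\tr\Pi(\sigma+\tau)\). Since
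\(\tr(\sigma+\tau)=1\), we have \(\dn{\cL+x\Delta}=1+2v\). Also,
\begin{align*}
1+\gamma(x)
&\ge|\tr\Pi(\sigma+i\tau)|+|\tr(I-\Pi)(\sigma+i\tau)|\\
&\ge|\tr\Pi\tau|+\tr(I-\Pi)\sigma=1+v .
\end{align*}
Thus \(\dn{\cL+x\Delta}\le1+2\gamma(x)\). By \eqref{eq:scaling} and convexity of
the norm, for \(R\ge1\) we obtain
\begin{equation}\label{eq:square}
\dn{\cL+z\Delta}\le1+2R^2\eta
\end{equation}
on the square with vertices \(\pm R,\pm iR\). This square contains the disc
\(|z|\le R/\sqrt2\).

\emph{Strategies are bounded by the product norm.} Let \(W_+,W_-\) be the
operators of the event and its complement, and let \(W=W_++W_-\). We claim that
\begin{equation}\label{eq:tester}
\bigl|\tr[(W_+-W_-)J(\Phi)^{\otimes m}]\bigr|\le\dn\Phi^m
\end{equation}
for every linear map \(\Phi\). Assume that \(\dn\Phi=1\). By the factorization
theorem for completely bounded maps~\cite[Theorem~8.4]{Paulsen}, we can write
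\(\Phi(X)=\tr_E(K_1XK_2^\dagger)\) with \(\|K_1\|,\|K_2\|\le1\). Hence
\(J(\Phi)^{\otimes m}=\sum_k|\alpha_k\rangle\langle\beta_k|\), where
\(\sum_k|\alpha_k\rangle\langle\alpha_k|\) is the \(m\)th tensor power of the
Choi matrix of \(X\mapsto\tr_E(K_1XK_1^\dagger)\). This map is completely
positive and does not increase the trace, so its Choi matrix is dominated by
that of a channel. It follows that
\(\sum_k\langle\alpha_k|W|\alpha_k\rangle\le1\), and likewise for \(\beta_k\).
Now Cauchy--Schwarz gives \eqref{eq:tester}.

\emph{The odd part.} Consider the polynomial
\(f(z):=\tr[(W_+-W_-)J(\cL+z\Delta)^{\otimes m}]\) and its odd part
\(g(z):=(f(z)-f(-z))/2\). The difference of probabilities is \(g(1)\). Take
\(R=(2m\eta')^{-1/2}\) for any \(\eta'>\eta\). If \(R\le\sqrt2\), then
\(6\sqrt{m\eta'}\ge1\ge|g(1)|\). Otherwise, \eqref{eq:square} and
\eqref{eq:tester} give \(|g|\le e\) on the disc of radius \(R/\sqrt2\). Since
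\(g(0)=0\), the Schwarz lemma yields
\[
|g(1)|\le\frac{e\sqrt2}{R}=2e\sqrt{m\eta'}\le6\sqrt{m\eta'} .
\]
Let \(\eta'\downarrow\eta\).
\end{proof}

A \emph{dilation} of \(\cN\) is an isometry \(V:A\to B\otimes E\) with
\(\cN(X)=\tr_E(VXV^\dagger)\). The next lemma bounds the proxy by
\(\|I-V^\dagger V'\|\), a quantity that also appears in the fidelity bounds
of~\cite{YF,HMNW}.

\begin{lemma}\label{lem:dilation}
Let \(V,V'\) be dilations of \(\cN,\cM\), and let \(Y\) be an isometry between
the same spaces. Then
\[
\eta(\cN,\cM)\le2\|I-V^\dagger V'\|
\le8\max\bigl\{\|I-Y^\dagger V\|,\|I-Y^\dagger V'\|\bigr\}.
\]
\end{lemma}

\begin{proof}
Pass to the midpoint of the dilations: put \(S=(V+V')/2\), \(G=(V-V')/2\), and
\(K=I-V^\dagger V'\). Expanding shows that
\[
(\cL+i\Delta)(X)=\tr_E\bigl[(S+iG)X(S-iG)^\dagger+2GXG^\dagger\bigr]
\]
and that
\[
(S\pm iG)^\dagger(S\pm iG)=I\pm\tfrac i2(K-K^\dagger),\qquad
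G^\dagger G=\tfrac14(K+K^\dagger).
\]
Hence \(\dn{\cL+i\Delta}\le\|S+iG\|\,\|S-iG\|+2\|G\|^2\le1+2\|K\|\). For the
second inequality, use
\[
K=(I-V^\dagger Y)+(I-Y^\dagger V')-(V-Y)^\dagger(V'-Y)
\]
together with \(\|V-Y\|^2\le2\|I-Y^\dagger V\|\) and the same bound for \(V'\).
\end{proof}

So we need an estimate \(Y\) with \(\|I-Y^\dagger V\|\) of order \(1/n\). This
allows an error \(1/\sqrt n\) orthogonal to the range of \(V\), but only an
error \(1/n\) inside the range. The next lemma achieves both at once.

Its measurement is a covariant one, of the type used for unitaries
in~\cite{CDS} and for isometries in~\cite{YMM}. The environment is removed by
random purification~\cite{TWZ}, which was applied to channel tomography
in~\cite{CYZ}. The additional idea is to choose the probe and the number of
queries so that the outcome density is Hua's Poisson kernel~\cite{Hua}. The
error can then be read off from a M\"obius transformation.

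\begin{lemma}\label{lem:measurement}
Write \(d=d_A\), and fix \(r\ge d/d_B\) and \(0<\varepsilon\le1/3\). There is a
space \(E\) such that \(D:=\dim(B\otimes E)\lesssim rd_B+\log(1/\varepsilon)\)
and the following holds. For every \(n>2dD\), some parallel \(n\)-query
strategy with finitely many outcomes returns an isometry
\(Y:A\to B\otimes E\). If \(\cN\) has Kraus rank at most \(r\), then with
probability at least \(1-\varepsilon\) it has a dilation \(V\) with
\[
\|I-Y^\dagger V\|\le7dD/n .
\]
\end{lemma}

\begin{proof}
Let \(\dim E\) be the least integer, not smaller than \(r\), for which
\begin{equation}\label{eq:D}
D\ge1+144d+16\log(2/\varepsilon).
\end{equation}
The bound on \(D\) follows from \(d\le rd_B\). Put \(H=B\otimes E\) and
\(C=\mathbb C^D\), and fix a dilation \(V:A\to H\) of \(\cN\). Let \(\mu\) be
the unitarily invariant probability measure on the isometries \(A\to H\). We
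write \(S_\lambda\) for the Schur functor and \([\lambda]\) for the irreducible
representation of the symmetric group indexed by a partition \(\lambda\);
see~\cite{GW} for Schur--Weyl duality.

\emph{Measuring an isometry.} Fix an integer \(\nu\ge0\). For an isometry
\(Y:A\to H\), let
\[
Y_\nu:\Sym^\nu(A\otimes C)\to\Sym^\nu(H\otimes C)
\]
be the restriction of \((Y\otimes I)^{\otimes\nu}\). Its vectorization
\(\kk{Y_\nu}\) has squared norm
\[
s_\nu:=\dim\Sym^\nu(A\otimes C)=\binom{\nu+dD-1}{\nu}.
\]
If we could query \(V\), we would prepare \(\kk{V_\nu}/\sqrt{s_\nu}\) with
\(\nu\) parallel queries, starting from the maximally entangled state between
\(\Sym^\nu(A\otimes C)\) and a reference.

The decomposition
\(\Sym^\nu(A\otimes C)=\bigoplus_\lambda S_\lambda(A)\otimes S_\lambda(C)\),
over partitions of \(\nu\) with at most \(d\) rows, gives
\[
\kk{Y_\nu}=\bigoplus_\lambda\kk{S_\lambda(Y)}\otimes\kk{I_{S_\lambda(C)}} .
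\]
Each \(S_\lambda(Y)\) is an isometry, so Schur orthogonality for the unitary
group of \(H\) yields
\[
\int\kk{Y_\nu}\bb{Y_\nu}\,\dd\mu(Y)
=\bigoplus_\lambda I\otimes
\frac{\kk{I_{S_\lambda(C)}}\bb{I_{S_\lambda(C)}}}{\dim S_\lambda(H)} .
\]
Since \(\dim H=\dim C\), this operator is a projection. Its range contains
every \(\kk{Y_\nu}\). Thus \(\kk{Y_\nu}\bb{Y_\nu}\,\dd\mu(Y)\) is a
measurement on that range. On \(\kk{V_\nu}/\sqrt{s_\nu}\), its outcome has
density \(|f_\nu(Y^\dagger V)|^2/s_\nu\) with respect to \(\mu\), where
\(f_\nu(Z)\) is the trace of \((Z\otimes I)^{\otimes\nu}\) on
\(\Sym^\nu(A\otimes C)\). The generating function of these traces is
\begin{equation}\label{eq:generating}
\sum_{\nu\ge0}\rho^\nu f_\nu(Z)=\det(I-\rho Z)^{-D},
\qquad\|Z\|\le1,\quad0<\rho<1 .
\end{equation}

\emph{Removing the environment.} Querying \(\cN\) in place of \(V\) gives the
same state with \(E^{\otimes\nu}\) traced out. We claim that a fixed channel
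converts this reduced state into the average of the states obtained from
\(V_U:=(I\otimes U)V\), where \(U\) is a Haar unitary on \(E\).

Put \(F=B\otimes C\). The state \(\xi=\kk{V_\nu}/\sqrt{s_\nu}\) lies in
\(\Sym^\nu(F\otimes E)\) tensored with the reference. By Schur--Weyl duality
for \(F^{\otimes\nu}\) and \(E^{\otimes\nu}\), we can write
\(\xi=\bigoplus_\lambda\xi_\lambda\otimes\omega_\lambda\). Here
\(\omega_\lambda\) is a fixed maximally entangled state of
\([\lambda]\otimes[\lambda]\), and \(\xi_\lambda\) lies in
\(S_\lambda(F)\otimes S_\lambda(E)\) tensored with the reference. Let
\(\sigma_\lambda=\tr_{S_\lambda(E)}|\xi_\lambda\rangle\langle\xi_\lambda|\).
Tracing out \(E^{\otimes\nu}\) and averaging over \(U\) give, respectively,
\[
\bigoplus_\lambda\sigma_\lambda\otimes\frac{I_{[\lambda]}}{\dim[\lambda]}
\qquad\text{and}\qquad
\bigoplus_\lambda\sigma_\lambda\otimes
\frac{I_{S_\lambda(E)}}{\dim S_\lambda(E)}\otimes
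|\omega_\lambda\rangle\langle\omega_\lambda| .
\]
To pass from the first state to the second, measure \(\lambda\), discard
\([\lambda]\), and prepare the missing factors. This proves the claim. So
\(\nu\) parallel queries to \(\cN\) produce an isometry \(Y\) with density
\(\E_U|f_\nu(Y^\dagger V_U)|^2/s_\nu\).

\emph{A random number of queries.} Define \(\rho\in(0,1)\) by
\(1-\rho^2=2dD/n\), and draw \(\nu\) in advance with probability
\((1-\rho^2)^{dD}\rho^{2\nu}s_\nu\). The density of \(Y\) becomes
\begin{equation}\label{eq:poisson}
(1-\rho^2)^{dD}\,\E_U\sum_\nu\rho^{2\nu}|f_\nu(Y^\dagger V_U)|^2
=\E_U\frac{(1-\rho^2)^{dD}}{|\det(I-\rho Y^\dagger V_U)|^{2D}} .
\end{equation}
To see the equality, expand the right side by \eqref{eq:generating}. The cross
terms vanish because \(f_\nu\) is homogeneous of degree \(\nu\) and the law of
\(U\) is invariant under scalar phases.

Thus \(Y\) has the law obtained by first drawing \(U\), and then drawing \(Y\)
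with the density under the last expectation. Every \(V_U\) is a dilation of
\(\cN\). It therefore suffices to bound \(\|I-Z\|\) for \(Z=Y^\dagger V_U\),
conditionally on \(U\).

\emph{A change of variables.} Under \(\mu\), the matrix \(Z\) is a
\(d\times d\) corner of a Haar unitary of size \(D\ge2d\). Its density on
\(\{\|Z\|<1\}\) is proportional to
\(\det(I-Z^\dagger Z)^{D-2d}\)~\cite{Collins}. The map
\[
Z_0=(Z-\rho I)(I-\rho Z)^{-1}
\]
is a bijection of this ball, with inverse
\(Z=(Z_0+\rho I)(I+\rho Z_0)^{-1}\). With \(Q=(I-\rho Z)^{-1}\), we have
\[
I-Z_0^\dagger Z_0=(1-\rho^2)\,Q^\dagger(I-Z^\dagger Z)Q,\qquad
\dd Z_0=(1-\rho^2)\,Q\,\dd Z\,Q .
\]
The real Jacobian is therefore \((1-\rho^2)^{2d^2}|\det Q|^{4d}\). Multiplying
it by \(\det(I-Z_0^\dagger Z_0)^{D-2d}\) gives
\[
(1-\rho^2)^{dD}|\det Q|^{2D}\det(I-Z^\dagger Z)^{D-2d} .
\]
Hence, under the density in \eqref{eq:poisson}, it is \(Z_0\) that is
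distributed as a corner of a Haar unitary.

For fixed unit vectors \(x,y\), the variable \(|\langle x,Z_0y\rangle|^2\) has
the law \(\mathrm{Beta}(1,D-1)\). It exceeds \(1/16\) with probability
\((15/16)^{D-1}\). The unit sphere of \(A\) has a \(1/4\)-net of size at most
\(9^{2d}\), and \(\|Z_0\|\) is at most twice the maximum of
\(|\langle x,Z_0y\rangle|\) over this net. By \eqref{eq:D},
\[
\mathbb P\{\|Z_0\|>1/2\}\le e^{9d-(D-1)/16}\le\varepsilon/2 .
\]
Outside this event,
\[
\|I-Z\|=(1-\rho)\bigl\|(I-Z_0)(I+\rho Z_0)^{-1}\bigr\|
\le3(1-\rho)\le6dD/n .
\]

\emph{Truncation.} The variable \(\nu\) is a sum of \(dD\) independent
geometric variables. Each is the integer part of an exponential variable of
rate \(-\log\rho^2\ge2dD/n\). So, with \(\Gamma\) a sum of \(dD\) independent
standard exponential variables, Chernoff's bound and \eqref{eq:D} give
\[
\mathbb P\{\nu>n\}\le\mathbb P\{\Gamma>2dD\}\le(2/e)^{dD}\le\varepsilon/2 .
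\]
If \(\nu>n\), return an arbitrary isometry; otherwise leave \(n-\nu\) queries
unused. Finally, round \(Y\) to a finite net of mesh \(dD/n\) in operator norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tomography}]
Take \(D\) from Lemma~\ref{lem:measurement}. If \(n\le2dD\), any output will
do, since \(\eta<1/2\). Otherwise, run the strategy of that lemma. Call a
channel \emph{compatible} with the outcome \(Y\) if it has a dilation \(V\)
with \(\|I-Y^\dagger V\|\le7dD/n\). With probability at least
\(1-\varepsilon\), the true channel is compatible. By
Lemma~\ref{lem:dilation}, any two compatible channels satisfy
\begin{equation}\label{eq:compatible}
\eta(\cN,\cM)\le56\,dD/n .
\end{equation}
Output a compatible member of \(\sC\) if there is one, and any member
otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimation}]
Let \((\cN,\theta),(\cM,\theta')\in\sF\) with \(\theta-\theta'>2\delta\). For a
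successful \(n\)-query strategy, the event \(\widehat\theta\ge\theta-\delta\)
has probability at least \(2/3\) under \(\cN\) and at most \(1/3\) under
\(\cM\). Lemma~\ref{lem:advantage} gives \(n\ge1/(324\,\eta(\cN,\cM))\), which
proves the lower bound.

For the upper bound, we may assume that \(\eta_\delta>0\). Apply
Lemma~\ref{lem:measurement} with \(\varepsilon=1/3\) and
\(n=\lfloor56\,dD/\eta_\delta\rfloor+1\). Let \(\Theta\) be the set of all
\(\theta'\) such that \((\cM,\theta')\in\sF\) for some compatible \(\cM\). By
\eqref{eq:compatible}, no two compatible channels form a pair in
\(\sP_\delta\), so \(\Theta\) has diameter at most \(2\delta\). With
probability at least \(2/3\), it contains the true parameter. Output
\((\inf\Theta+\sup\Theta)/2\), or \(0\) if \(\Theta\) is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Only the upper bound is needed, and we may assume that \(\eta_\delta>0\). As
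\((\cN,\cM)\) ranges over \(\sP_\delta\), the maps \(\cL+i\Delta\) form a convex
set that misses the open diamond-norm ball of radius \(1+\eta_\delta\). By the
separation theorem, a single \(\varphi\) in the dual unit ball satisfies
\[
\Re\varphi(\cL+i\Delta)\ge1+\eta_\delta
\qquad\text{for all }(\cN,\cM)\in\sP_\delta .
\]
Taking \(s=1\) in \eqref{eq:qubit}, we get
\(\eta(\cD_{\varphi(\cN)},\cD_{\varphi(\cM)})\ge\eta_\delta\) for all these
pairs. So the qubit model
\(\{(\cD_{\varphi(\cN)},\theta):(\cN,\theta)\in\sF\}\) has a value of
\(\eta_\delta\) at least as large as that of \(\sF\). By
Theorem~\ref{thm:estimation} with \(r=d_A=d_B=2\), its parameter can be
estimated with \(O(1/\eta_\delta)\) parallel queries. Each of them is simulated
by one query to \(\cN\), using Lemma~\ref{lem:qubit}, and the resulting
strategy is still parallel.
\end{proof}

\section{Examples and applications}

\subsection{Tomography in diamond norm}

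The proxy lies between the diamond distance and its square:
\begin{equation}\label{eq:envelope}
\tfrac13\dn\Delta^2\le\eta(\cN,\cM)\le\dn\Delta .
\end{equation}
The upper bound is the triangle inequality. For the lower bound, apply the best
single-query test to \(\cL+i\Delta\). With \(t=\dn\Delta/2\) and some
\(p\in[0,1]\), this gives
\(1+\eta\ge|p+it|+|1-p-it|\ge\sqrt{1+4t^2}\). So
Theorem~\ref{thm:tomography} contains the bound \(O(rd_Ad_B/\delta^2)\)
of~\cite{MB,CYZ}.

The same measurement gives \(O(rd_Ad_B/\delta)\) when \(rd_B=d_A\); for \(r=1\)
this recovers the bounds of~\cite{HKOT,HLY}. Indeed, let \(\cN,\cM\) be
compatible channels of Kraus rank at most \(r\), and put \(h=28dD/n\). Their
minimal dilations \(V_0,V_0':A\to B\otimes\mathbb C^r\) are unitary, and every
dilation arises from the minimal one by an isometry of the environment.
Lemma~\ref{lem:dilation} therefore gives a contraction \(T\) on \(\mathbb C^r\)
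with \(\|V_0-(I\otimes T)V_0'\|\le h\). The singular values of \(T\) lie in
\([1-h,1]\), so replacing \(T\) by its polar unitary at most doubles the error.
Hence \(\dn{\cN-\cM}\le4h\).

\begin{remark}[Optimality]\label{rem:optimal}
Suppose that
\begin{equation}\label{eq:regime}
2d_A/d_B\le r\le d_Ad_B .
\end{equation}
Chen, Zhang, and Yu~\cite{CZY} proved that a sequential strategy needs
\(\Omega(rd_Ad_B/\delta^2)\) queries to learn every channel of Kraus rank at
most \(r\) to a small diamond distance \(\delta\) with probability \(2/3\). By
\eqref{eq:envelope}, the rate \(rd_Ad_B/n\) in Theorem~\ref{thm:tomography} is
thus optimal in this range. We do not claim that the dependence on
\(\varepsilon\) is optimal.

The factor in Theorem~\ref{thm:estimation} is attained by the packing argument
of~\cite{HKOT}. Take \(e^{cd^2}\) unitary channels on \(\mathbb C^d\) at
pairwise diamond distance at least \(c\), where \(c>0\) is an absolute constant
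and \(d\) is large. Label them by distinct integers, and let \(\delta=1/3\).
Then \(\eta_\delta\gtrsim1\) by \eqref{eq:envelope}. The purified final states
of an \(n\)-query sequential strategy span a space of dimension at most
\(\binom{n+d^2-1}{n}\). This dimension must be at least \(\frac23e^{cd^2}\), so
\(n_\delta^{\rm seq}\gtrsim d^2\gtrsim rd_Ad_B/\eta_\delta\).
\end{remark}

\subsection{Learning a channel for repeated use}

Call \(\widehat\cN\) an \emph{\((m,\delta)\)-substitute} for \(\cN\) if, in
every general \(m\)-query strategy, replacing \(\cN\) by \(\widehat\cN\)
changes the probability of each event by at most \(\delta\). For sequential
strategies, the usual way to obtain this guarantee is to learn \(\cN\) to
diamond distance \(\delta/m\) and add up the errors. That costs
\(m^2rd_Ad_B/\delta^2\) queries. The true dependence on \(m\) is linear.

\begin{corollary}\label{cor:substitute}
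For \(m\ge1\) and \(0<\delta<1\), an \((m,\delta)\)-substitute for any channel
of Kraus rank at most \(r\) can be found, with probability \(2/3\), using
\[
O\bigl(m\,rd_Ad_B/\delta^2\bigr)
\]
parallel queries. Under \eqref{eq:regime}, and for \(\delta\) below an absolute
constant, every sequential strategy needs this many queries up to a constant
factor.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:advantage}, it suffices to have
\(\eta(\cN,\widehat\cN)\le\delta^2/(36m)\), and Theorem~\ref{thm:tomography}
provides this. Conversely, repeat the best single-query test between \(\cN\)
and \(\widehat\cN\) independently \(m\) times. By Kontorovich's
inequality~\cite{Kontorovich} (see also~\cite[Section~3.2]{AKVZ}), the two
outcome laws are at total variation distance
\(\gtrsim\min\{1,\sqrt m\,\dn{\cN-\widehat\cN}\}\). A substitute therefore
satisfies \(\dn{\cN-\widehat\cN}\lesssim\delta/\sqrt m\), and the lower bound
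of~\cite{CZY} applies.
\end{proof}

\subsection{All parameters at once}

Let \(g\) be any function from \(\sC\) to a metric space. Its local modulus at
\(\cN\) is
\[
\omega_\cN(t):=\sup\bigl\{\operatorname{dist}(g(\cN),g(\cM)):
\cM\in\sC,\ \eta(\cN,\cM)\le t\bigr\}.
\]
By Theorem~\ref{thm:tomography}, with probability \(2/3\) the estimate
\(g(\widehat\cN)\) has error at most \(\omega_\cN(Crd_Ad_B/n)\),
simultaneously for all \(g\), where \(C\) is an absolute constant.

In the other direction, suppose that \(\eta(\cN,\cM)\le1/(400n)\). By
Lemma~\ref{lem:advantage}, no \(n\)-query strategy has error below
\(\frac12\operatorname{dist}(g(\cN),g(\cM))\) with probability \(2/3\) at both
channels. In this two-point sense, one estimator is optimal for every parameter
at every channel, up to a factor \(O(rd_Ad_B)\) in the number of queries.

\subsection{A phase under unknown dephasing}

Fix \(0\le p\le1/2\) and \(0<\delta\le1/4\). Consider the model
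\[
\sF=\bigl\{(\cD_{\lambda e^{i\theta}},\theta):
0\le\theta\le1,\ 1-p\le\lambda\le1\bigr\},
\]
in which the contrast \(\lambda\) is unknown. We claim that, for all three
classes of strategies,
\begin{equation}\label{eq:phase}
n_\delta\asymp\frac1\delta+\frac p{\delta^2} .
\end{equation}
This is the familiar crossover from Heisenberg to shot-noise scaling, here for
global estimation and uniformly in \(p\) and \(\delta\).

Take a pair with phases \(\theta_0\pm\alpha\), where \(\delta<\alpha\le1/2\),
and let
\(\varphi(\Phi)=e^{-i\theta_0}\langle0|\Phi(|0\rangle\langle1|)|1\rangle\). Then
\(\Im\varphi(\Delta)\ge\alpha/3\) and \(1-\Re\varphi(\cL)\le p+\alpha\). With
\(s=-\alpha/(6(p+\alpha))\), inequality \eqref{eq:qubit} gives
\(\eta\ge\alpha^2/(36(p+\alpha))\).

For the reverse bound, give both channels the contrast \(1-p\). Then
\(\eta\le\dn\Delta\le\alpha\). If \(p>0\) and \(x=\sqrt p/\alpha\), the maps
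\(\cL\pm x\Delta\) are channels. Writing \(\cL+i\Delta\) as their combination
with coefficients \((1\pm i/x)/2\) gives \(\eta\le\alpha^2/(2p)\). Letting
\(\alpha\downarrow\delta\), we find \(\eta_\delta\asymp\delta^2/(p+\delta)\), and
Theorem~\ref{thm:estimation} gives \eqref{eq:phase}.

\subsection{Convex models}

Theorem~\ref{thm:convex} covers any affine functional on a convex class of
channels, such as an expectation value, a Pauli error rate, or the entanglement
fidelity with a target unitary. If \(\sF\) is compact and described by linear
matrix inequalities, then \(\eta_\delta\) is the value of a semidefinite
program. This is because the diamond norm has a semidefinite
representation~\cite{WatrousSDP}, and, by convexity, the condition
\(\theta-\theta'>2\delta\) may be replaced by \(\theta-\theta'\ge2\delta\).

The theorem also covers composite testing. Let \(\sC_0,\sC_1\) be convex sets
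of channels, label their members by \(0\) and \(1\), and take \(\delta=1/3\).
Then \(\sP_\delta=\sC_1\times\sC_0\) is convex. So deciding which set contains
the unknown channel takes
\[
\Theta\Bigl(\sup_{\cN\in\sC_1,\ \cM\in\sC_0}\frac1{\dn{\cN+i\cM}-\sqrt2}\Bigr)
\]
queries, for all three classes of strategies.

When the input is trivial and the outputs commute,
\(\eta=\E\sqrt{1+U^2}-1\asymp\E U^2\) is comparable to the squared Hellinger
distance. These statements then reduce to the classical results of
Le Cam~\cite{LeCam} and Birg\'e~\cite{Birge} on testing convex sets, and of
Donoho and Liu~\cite{DL} and Juditsky and Nemirovski~\cite{JN} on linear
functionals.

\subsection*{Use of generative AI}
The results and the text of this paper were produced by an AI system.

\end{document}
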